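# Propensity score analysis with latent covariates: How many items are needed to remove measurement error bias?

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how much measurement of a latent confounder $X$ is needed to recover a causal effect without a parametric model. The analyst observes $K$ items that are independent and identically distributed given the covariates. Exposure was assigned by an unknown rule, from unrecorded information worth at most $m$ such items. The dimension and distribution of $X$, the item distribution, and the regression of the bounded outcome on $X$ are unrestricted, and no completeness condition is imposed. Let $t=(K-m)/\sqrt m\ge 0$. Under positivity, we prove that the worst-case width of the identified set for the average causal effect is $\exp\{-\Theta(t)\}$, up to constant factors. Accuracy $\varepsilon$ therefore takes $m+\Theta(\sqrt m\log(1/\varepsilon))$ items. The analyst needs only slightly more information than the decision maker had, and need not see any of the same items. The overlap-weighted effect is point identified throughout this setting if and only if $K\ge 2m$. The upper bounds come from explicit weights that do not use the outcome and that approximately balance the whole distribution of $X$. We also give finite-sample guarantees and, when $K\ge2m$, a scalar proxy given which exposure is exactly randomized.

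## 1. Introduction

Propensity score (PS) methods remove confounding by balancing covariates between exposure conditions (Rosenbaum & Rubin, 1983). When a confounder is a latent variable $X$, only error-prone items $\boldsymbol W$ are available, and balancing them leaves $X$ unbalanced. We ask when the remaining bias can be removed if the items may be ordinal, the latent distribution is unknown, and the exposure and outcome models are unspecified.

### 1.1 Proxy variables and weighting functions

Nguyen and Stuart (2020) proposed the inclusive factor score, an estimate of the mean of $X$ given the items, the observed covariates and the exposure. Balancing this conditional mean balances the mean of $X$. Their estimate relies on a parametric structural equation model, and their simulations show residual bias with ordinal items. They asked for methods that are more flexible about the latent distribution, and for weighting functions that lie between mean balance and full balance.

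McCaffrey et al. (2013) and Lockwood and McCaffrey (2016) characterized the weighting and matching functions that give full balance. These functions need not exist. More recent corrections use a parametric joint model (Perrett & Kanopka, 2026) or require $X$ to enter linearly (Song & Hong, 2026).

### 1.2 Nonparametric identification

Nonparametric results usually assume a rank or completeness condition, which says that the measurements detect every relevant change in the distribution of $X$ (Hu & Schennach, 2008; Kuroki & Pearl, 2014; Miao et al., 2018; Jung, 2026; Vollmer et al., 2026). Alternatively, they assume that exact bridge functions exist (Kallus et al., 2021). Finitely many ordinal items are never complete for a continuous $X$. Another approach takes $X$ to be low dimensional and lets the number of measurements grow until each person's value can be recovered (Feng, 2020; Abadie et al., 2024).

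### 1.3 Comparing the analyst with the decision maker

Our starting point is that the person who assigns exposure cannot see a latent variable either. A teacher or a clinician acts on noisy evidence. The usual justification for PS analysis requires the analyst's information to contain the relevant part of that evidence (Heckman & Navarro-Lozano, 2004). We show that it is enough to have a little more evidence of the same kind, and we find how much more.

Two earlier ideas are related. Altonji et al. (2005) treat observed covariates as a random subset of the determinants of the outcome, in a linear index model. Eckles et al. (2025) use noise in an observed assignment variable, with a known noise distribution, as a source of randomization. Here the assignment variable is unobserved, and both its noise distribution and the assignment rule are unknown.

Section 2 gives the setting. Section 3 states the identification theorems. Section 4 constructs and estimates the weights. Section 5 relates them to known weighting and matching functions, and Section 6 discusses limitations. All proofs are in the Appendix.

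## 2. Setting, Notation and Assumptions

Let $A$ be a binary exposure, $Y^{(0)},Y^{(1)}\in[0,1]$ the potential outcomes, and $Y=Y^{(A)}$. The observed covariates $Z$, the latent covariates $X$, and the items $\boldsymbol W=(W_1,\dots,W_K)$ take values in arbitrary standard Borel spaces. We observe $(Z,\boldsymbol W,A,Y)$. Write $e=\mathrm P(A=1\mid Z,X)$ and $\mu_a=\mathrm E[Y^{(a)}\mid Z,X]$. Fix $\eta\in(0,1/4]$.

**Assumption 1 (unconfoundedness and positivity).** $A$ is independent of $(Y^{(0)},Y^{(1)})$ given $(Z,X)$, and $\eta\le e\le1-\eta$.

**Assumption 2 (parallel items).** Given $(Z,X,A,Y^{(0)},Y^{(1)})$, the items are independent draws from an unknown distribution $P_{Z,X}$ that depends only on $(Z,X)$.

An item may be a single response, a repeated measurement, or an entire test form. If questions are drawn independently from a bank for each person, an item is the pair (question, response), and the questions may differ in any way.

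A *rule* is a measurable function $q(v_1,\dots,v_m,z)\in[0,1]$ of $m$ items and the observed covariates. The PS that it induces is
$$e_q=\int q(v_1,\dots,v_m,Z)\,dP_{Z,X}(v_1)\cdots dP_{Z,X}(v_m).$$

**Assumption 3 (limited information).** $e=e_{q^*}$ for some unknown rule $q^*$.

This holds if exposure is assigned from $Z$ and $m$ further, unrecorded items. It also holds if exposure is assigned from any signal that is no more informative about $X$ than $m$ items, in the sense of Blackwell (1953). Only an upper bound $m$ is needed, and the rule may be deterministic.

For example, let each item equal $X$ plus $\mathrm N(0,\sigma^2)$ error, and let $e=\Phi(b_0+b_zZ+b_xX)$. Assumption 3 then holds for every $m>b_x^2\sigma^2$, with
$$q^*=\Phi\Big\{(b_0+b_zz+b_x\bar v)\big/\sqrt{1-b_x^2\sigma^2/m}\Big\}.$$

The estimands are the average causal effect (ACE) $\tau$ and the overlap-weighted effect $\theta$ (Li et al., 2018):
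$$\tau=\mathrm E[\mu_1-\mu_0],\qquad \theta=\frac{\mathrm E[e(1-e)(\mu_1-\mu_0)]}{\mathrm E[e(1-e)]}.$$
They coincide when $\mu_1-\mu_0$ is constant.

A *model* is any joint distribution satisfying Assumptions 1–3. Let $\omega_\tau(m,K)$ be the supremum of $|\tau-\tau'|$ over pairs of models with the same distribution of $(Z,\boldsymbol W,A,Y)$. This is the worst-case width of the identified set. Define $\omega_\theta(m,K)$ in the same way.

Both widths are nonincreasing in $K$, and we will see that they are bounded away from zero at $K=m$. We therefore take $K\ge m\ge1$ and put
$$r=K-m,\qquad t=r/\sqrt m.$$
Finally, $\|\cdot\|$ is the $L^2$ norm over $(Z,X)$, and
$$\beta(N,r)=\binom{2N}{N+r+1}\Big/\binom{2N}{N},$$
which is zero for $r\ge N$.

## 3. Identification of the Causal Effect

### 3.1 The average causal effect

**Theorem 1.** *There are absolute constants $c,C>0$ such that, for all $K\ge m\ge1$,*
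$$c\exp(-Ct)\ \le\ \omega_\tau(m,K)\ \le\ 43\exp(-\eta t/4).$$
*In particular, $\omega_\tau(m,K)\to0$ if and only if $(K-m)/\sqrt m\to\infty$. The lower bound holds with finite-valued items, even when the item distribution, the distribution of $X$ and the rule are all known.*

For small $\varepsilon$, determining the ACE to within $\varepsilon$ thus takes $m+\Theta(\sqrt m\log(1/\varepsilon))$ items, with constants depending only on $\eta$. An analyst with exactly as many items as the decision maker can face a fixed amount of ambiguity, however large $m$ is. With one percent more items, the ambiguity vanishes as $m$ grows.

Ordinary adjustment for the items does not achieve this. Suppose each item reveals a binary $X$ with probability $1/m$ and is blank otherwise. For any fixed ratio $K/m$, a fraction of about $\exp(-K/m)$ of the sample has only blank items. The decision maker saw $X$ for most of these people, so they remain confounded.

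### 3.2 The overlap-weighted effect

Theorem 1 also shows that no finite number of items guarantees exact identification of the ACE. The overlap-weighted effect behaves differently.

**Theorem 2.** *Let $p=\mathrm P\{\mathrm{Bin}(m,1/2)>K/2\}$. For all $K\ge m\ge1$,*
$$\frac{p^{1/2}}{17}\ \le\ \omega_\theta(m,K)\ \le\ \frac2\eta\,\beta(m,r)^{1/4}.$$
*Consequently:*

1. *$\theta$ is point identified in every model if and only if $K\ge2m$.*
2. *If $t\to\infty$ and $t=o(\sqrt m)$, then $\omega_\theta(m,K)=\exp\{-(1+o(1))t^2/4\}$.*

Taking an item to be a whole test gives a simple design. Two parallel forms, each at least as informative as the decision maker's evidence, identify $\theta$ exactly. This holds even when the forms have finitely many response patterns and $X$ is infinite dimensional.

## 4. Construction and Estimation of the Weights

### 4.1 Estimating powers of the propensity score

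The correct weight for an exposed person is $1/e=\sum_{j\ge0}(1-e)^j$. The obvious unbiased estimate of the $j$th term applies the rule to $j$ disjoint sets of items, and so uses $jm$ items. In general no smaller number permits exact unbiasedness (Halmos, 1946). We instead apply the rule along a chain of heavily overlapping sets, and extrapolate to no overlap.

Let $f$ be a $[0,1]$-valued function of $m$ items. Put $M_0(f)=1$ and $M_1(f)=f(W_1,\dots,W_m)$. For $j\ge2$, let $N=(j-1)m$ and proceed as follows.

1. Call each pair $(l,h)$ with $2\le l\le j$ and $1\le h\le m$ a *slot*. There are $N$ slots.
2. Given a set $D$ of slots, start from $V^1=(W_1,\dots,W_m)$. Obtain $V^l$ from $V^{l-1}$ by putting the next unused item in position $h$, for each $(l,h)\in D$.
3. Let $G_i$ be the average of $\prod_{l=1}^jf(V^l)$ over all $D$ of size $i$. It uses only $m+i$ items.
4. Let $h_i(k)=\binom{N-k}{i}/\binom Ni$. Let $c_i$ be the least squares coefficients of $1\{k=0\}$ on $h_0,\dots,h_{\min(r,N)}$, over $k=0,\dots,N$. Put
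$$M_j(f)=\sum_{i=0}^{\min(r,N)}c_iG_i.$$

The coefficients depend only on $N$ and $r$.

**Lemma.** *For every item distribution $P$, every such $f$, and every $j\ge2$,*
$$\Big|\mathrm E_P M_j(f)-\Big(\int f\,dP^m\Big)^j\Big|\le\beta(N,r)^{1/2}\le\exp\Big\{-\frac{t^2}{4(j-1)}\Big\}.$$

The proof uses the noise operator on a product space (O'Donnell, 2014) to reduce the claim to an extremal problem for polynomials. The square-root scale in such problems is classical (Linial & Nisan, 1990; Borwein et al., 1999), and Krasikov (2004) treats them with discrete orthogonal polynomials. The chain was suggested by the walk on overlapping subsets in Ambainis (2007). Extrapolation has also been used for the variance of a U-statistic (Wang, 2017), a problem related to the case $j=2$.

### 4.2 Fitting the rule and forming the weights

For a rule $q$, hold $Z$ at the person's observed value. Define a loss and, for an integer $J\ge1$, a weight:
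$$L(q)=M_2(q)-2AM_1(q),$$
$$Q_J(q)=A\sum_{j=0}^JM_j(1-q)+(1-A)\sum_{j=0}^JM_j(q).$$
The method is to minimize the mean of $L$ and then weight by $Q_J$. Neither step uses the outcome. The resulting contrast is
$$\tau_J(q)=\mathrm E[(2A-1)\,Q_J(q)\,(Y-\tfrac12)].$$

**Proposition.** *Under Assumptions 1 and 2, the following hold for all rules $q,q'$.*

1. $\|e_q-e\|^2\le\|e_{q'}-e\|^2+\mathrm EL(q)-\mathrm EL(q')+2\beta(m,r)^{1/2}$.
2. *Let $B=\exp(-\eta J)+J\exp\{-t^2/(4J)\}+J\|e_q-e\|$. Then*
$$\mathrm E\,\Big|\mathrm E[1\{A=a\}Q_J(q)\mid Z,X]-1\Big|\le B\quad(a=0,1),\qquad |\tau_J(q)-\tau|\le B.$$

Part 1 says that minimizing the observable loss nearly reproduces a least squares fit of the PS on the true $X$. Part 2 says that each weighted exposure group has nearly the population distribution of $(Z,X)$, in total variation. Assumption 3 is not used. If it fails, the bounds still apply, with the distance from $e$ to the nearest $e_{q'}$ as an additional term.

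### 4.3 Finite samples

Now suppose that $n$ independent copies of $(Z,\boldsymbol W,A,Y)$ are observed.

**Theorem 3.**

1. *For all $\delta,\varepsilon>0$ there is a constant $C_0$, depending only on $(\delta,\varepsilon,\eta)$, with the following property. Let $\mathcal Q$ be a given finite set of rules, one of which has $\|e_q-e\|\le1/C_0$. If $K\ge\max\{(1+\delta)m,C_0\}$ and $n\ge C_0\log(2|\mathcal Q|)$, then a weighting estimator, with weights that do not use the outcomes, satisfies $\mathrm E|\hat\tau-\tau|\le\varepsilon$.*
2. *Fix $m$ and $K\ge2m$, a finite range for $Z$, and a finite item range with at least two values. The minimax mean absolute error for $\theta$ is of exact order $n^{-1/4}$.*

The sample size in part 1 depends on the number of items, their range and the dimension of $X$ only through $\log|\mathcal Q|$. An infinite class of rules can be replaced by a finite cover. The rate in part 2 is a worst case, and it arises when the items are only weakly related to $X$.

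## 5. Connection to Weighting and Matching Functions

An unbiased weighting function in the sense of McCaffrey et al. (2013) has zero imbalance in part 2 of the Proposition. In the examples that prove Theorem 1, every weighting function has imbalance at least $c\exp(-Ct)$. The weights $Q_J(q^*)$ with $J=\lceil t\rceil$ attain this order up to the constant in the exponent. They give a range of approximately unbiased weighting functions of the kind Nguyen and Stuart (2020) asked for.

Nguyen and Stuart also suggested searching for a proxy that, together with $Z$, makes $A$ independent of $X$. When $K\ge2m$, such a proxy can be built from the observed distribution and simulated coin tosses.

**Corollary.** *Let $K\ge2m$, and let $q$ minimize $\mathrm EL(q)$ over all rules. Form $J=\lfloor K/m\rfloor$ disjoint blocks of $m$ items. Apply $q$ to each block, and use the resulting probabilities to draw simulated exposures $A_1,\dots,A_J$ independently. With $H=A+A_1+\dots+A_J$,*
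$$\mathrm P(A=1\mid H,Z,X,Y^{(0)},Y^{(1)})=\frac{H}{J+1}.$$
*The two strata without overlap, $H=0$ and $H=J+1$, have total probability at most $2(1-\eta)^{J+1}$.*

Each of the other strata is a randomized experiment with a known assignment probability. The argument is von Neumann's (1951) device for obtaining a fair coin from a biased one. Like the inclusive factor score, $H$ uses the exposure itself.

## 6. Discussion

With parallel items, the amount of bias that can be removed is governed by a comparison between the analyst's information and the decision maker's. The threshold for the ACE lies just above equality, in a window of order $\sqrt m$. The threshold for exact identification of the overlap-weighted effect is a factor of two.

Assumption 2 is a real restriction, since a fixed set of questions with different response functions does not satisfy it. One extension is immediate. Suppose the rule uses $m_s$ items of type $s$, with $\sum_sm_s=m$, and the analyst has $m_s+r$ conditionally independent items of each type. The upper bounds in Theorems 1 and 2 still hold, because the Lemma only requires that each position can be refilled by an independent copy. Assumption 3 calls for subject knowledge about how exposure was assigned.

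The lower bounds concern the worst case. For $K>3m/2$, the one in Theorem 1 uses binary items and a scalar $X$. Closer to the threshold it uses artificial items, as does the one in Theorem 2, and a particular measurement model may need fewer items.

Three questions remain open. We have not found the best constant in the exponent of Theorem 1, or the best sample size in part 1 of Theorem 3. Also, the weights $Q_J$ can be large and negative, and their performance at ordinary sample sizes has not been studied.

## Appendix

### Proof of the Lemma

Extend the items to an infinite independent sequence, so that $G_i$ is defined for all $i\le N$. Let $\Pi$ be the orthogonal projection onto the constants in complex $L^2(P)$. On $L^2(P^m)$ put
$$T_\rho=\{\Pi+\rho(I-\Pi)\}^{\otimes m}.$$
For complex $|\rho|\le1$, each factor has norm at most one, and hence so does $T_\rho$.

For $\rho\in[0,1]$, $T_\rho$ is the Markov operator that replaces each coordinate independently with probability $1-\rho$. Including each slot in $D$ with that probability gives
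$$\psi(\rho):=\sum_{i=0}^N\binom Ni(1-\rho)^i\rho^{N-i}\,\mathrm EG_i=\int f\,T_\rho\big(f\,T_\rho(\cdots T_\rho f)\big)\,dP^m,$$
with $j$ copies of $f$. Both sides are polynomials in $\rho$, so the identity holds for complex $\rho$. Multiplication by $f$ is also a contraction. Thus $|\psi|\le1$ on the unit circle. Writing $\psi(\rho)=\sum_{k=0}^Na_k\rho^k$ and using Parseval's identity,
$$\sum_ka_k^2\le1,\qquad a_0=\psi(0)=\Big(\int f\,dP^m\Big)^j.\tag{1}$$

Since $\rho^k=\sum_i\binom{N-k}{i}(1-\rho)^i\rho^{N-i}$, comparing coefficients gives $\mathrm EG_i=\sum_ka_kh_i(k)$. Let $R=\sum_ic_ih_i$. By (1) and the Cauchy–Schwarz inequality,
$$|\mathrm EM_j(f)-a_0|^2\le\sum_{k=0}^N\big(R(k)-1\{k=0\}\big)^2.\tag{2}$$

The function $h_i$ is a polynomial of degree exactly $i$. So $R$ is the projection of $1\{k=0\}$ onto the polynomials of degree at most $\min(r,N)$. If $r\ge N$, the right side of (2) is zero.

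Suppose $r<N$. The discrete Chebyshev polynomials $H_v$, normalized by $H_v(0)=1$, are orthogonal on $\{0,\dots,N\}$ and satisfy
$$\Big(\sum_kH_v(k)^2\Big)^{-1}=\frac{(2v+1)\,N!^2}{(N-v)!\,(N+v+1)!}.$$
See Koekoek et al. (2010, Section 9.5), with both Hahn parameters zero. The right side equals $\beta(N,v-1)-\beta(N,v)$, where $\beta(N,-1)=1$. Summing over $v\le r$ shows that $R$ has squared norm $1-\beta(N,r)$. The right side of (2) therefore equals $\beta(N,r)$. Finally,
$$\beta(N,r)=\prod_{i=1}^{r+1}\Big(1-\frac{r+1}{N+i}\Big)\le\exp\Big(-\frac{r^2}{2N}\Big).\qquad\square$$

### Proof of the Proposition

Apply the Lemma conditionally on $(Z,X)$.

(1) Assumption 2 gives $\mathrm E[AM_1(q)\mid Z,X]=ee_q$. Thus $\mathrm EL(q)$ is within $\beta(m,r)^{1/2}$ of $\|e_q-e\|^2-\|e\|^2$. Subtract the same statement for $q'$.

(2) Let $g(x)=\sum_{j=0}^J(1-x)^j$. Then $\mathrm E[AQ_J(q)\mid Z,X]$ is within $J\exp\{-t^2/(4J)\}$ of $e\,g(e_q)$. Also $|e\,g(e)-1|=(1-e)^{J+1}\le\exp(-\eta J)$, and
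$$e\,|g(e)-g(e_q)|=e\,|e-e_q|\sum_{i,k\ge0,\ i+k\le J-1}(1-e)^i(1-e_q)^k\le J|e-e_q|.$$
This proves the balance bound for $a=1$. The case $a=0$ is symmetric.

By Assumptions 1 and 2,
$$\mathrm E[1\{A=a\}Q_J(q)(Y-\tfrac12)\mid Z,X]=\mathrm E[1\{A=a\}Q_J(q)\mid Z,X]\,(\mu_a-\tfrac12).$$
Each exposure condition therefore contributes at most $B/2$ to $|\tau_J(q)-\tau|$. $\square$

### Items used in the lower bounds

The lower bounds use no observed covariates and a binary outcome. Two of them use Shamir's (1979) secret sharing. Bogdanov et al. (2016) discuss the general link between secret sharing and polynomial approximation.

Let $b_1,\dots,b_d\in\{-1,1\}$ be latent *coins*, and put $k=\lfloor K/d\rfloor+1$. Over a large prime field, independently for each $l$, draw $F_l$ uniformly from the polynomials of degree less than $k$ with $F_l(0)=b_l$. The latent variable consists of the coins and the polynomials. An item is $(l,\xi,F_l(\xi))$, where the label $l$ and the nonzero point $\xi$ are independent and uniform. Choose the field so large that the points of $m$ items are all distinct with probability at least $1/2$.

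A collection of items *opens* coin $l$ if it contains label $l$ with at least $k$ distinct points. An opened coin is recovered by interpolation. The values of $F_l$ at fewer than $k$ distinct nonzero points are independent and uniform, whatever $b_l$ is. This gives three facts.

- The set of opened coins is independent of $X$, and its distribution is invariant under permutations of the labels.
- The probability $\mathrm P(\boldsymbol W=\boldsymbol w\mid b_1,\dots,b_d)$ depends only on the coins that $\boldsymbol w$ opens.
- Since $dk>K$, the analyst's items never open all $d$ coins.

We describe rules using auxiliary randomization. Averaging over it gives a rule as defined in Section 2.

### Proof of Theorem 1

*Upper bound.* Take two models with the same observed distribution and with rules $q^*$ and $q'$. The function $\mathrm EL$ is the same in both, so we may label them so that $\mathrm EL(q')\le\mathrm EL(q^*)$. In the first model, part 1 of the Proposition gives
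$$\|e_{q'}-e\|\le\sqrt2\,\beta(m,r)^{1/4}\le\sqrt2\exp(-t^2/8).\tag{3}$$
In the second model the corresponding norm is zero. The number $\tau_J(q')$ is also the same in both models. Applying part 2 in each,
$$|\tau-\tau'|\le2\exp(-\eta J)+2J\exp\{-t^2/(4J)\}+\sqrt2J\exp(-t^2/8).$$
For $t\ge1$, take $J=\lceil t\rceil\le2t$. The bound is then at most
$$2\exp(-\eta t)+(4+2\sqrt2)\,t\exp(-t/8)\le43\exp(-\eta t/4),$$
because $t\exp(-t/16)<6$ and $\eta\le1/4$. For $t<1$, use $|\tau-\tau'|\le2$.

*Lower bound, step 1: a reduction.* Suppose that $1/4\le e\le3/4$, and that $\chi=\chi(X)$ satisfies $|\chi|\le1$ and $\mathrm E[\chi\mid\boldsymbol W]=0$. Consider the two models with $\mu_0=1/2$ and $\mu_1=1/2\pm\chi/(8e)$. Their observed distributions agree, since $e\mu_1=e/2\pm\chi/8$. Hence
$$\omega_\tau\ge\tfrac14\,|\mathrm E[\chi/e]|.\tag{4}$$
For any weight $Q=Q(\boldsymbol W,A)$, we also have $\mathrm E[(\mathrm E[AQ\mid X]-1)\chi/e]=-\mathrm E[\chi/e]$. So the right side of (4) bounds the imbalance from below, as claimed in Section 5.

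We will use the Poisson kernel expansion: for $0<a<1$,
$$\frac1{1-a\cos y}=\frac{1+2\sum_{j\ge1}\zeta^j\cos jy}{\sqrt{1-a^2}},\qquad \zeta=\frac a{1+\sqrt{1-a^2}}\ge\frac a2.\tag{5}$$

*Step 2: binary items.* Let $X$ be uniform on $[0,2\pi)$, and let the items be signs with mean $\cos X$. Put $s=\max(1,\lfloor\sqrt m/2\rfloor)\ge\sqrt m/4$.

For a polynomial $g$ of degree at most $s$, let $\mathcal Bg(x)=\mathrm Eg(\bar V)$, where $\bar V$ is the average of $m$ independent signs with mean $x$. The operator $\mathcal B$ does not increase degree. For $|x|<1$, $|y|\le 1$, and $v$ between $x$ and $y$, concavity gives $|y-v|/(1-v^2)\le|y-x|/(1-x^2)$. Taylor's formula with integral remainder and $\operatorname{var}(\bar V)=(1-x^2)/m$ then yield
$$\|\mathcal Bg-g\|_\infty\le m^{-1}\|(1-x^2)g''\|_\infty\le2s^2m^{-1}\|g\|_\infty,$$
with norms on $[-1,1]$. For the last step, note that $(1-x^2)g''-xg'$ is the second derivative of $g(\cos y)$ at $x=\cos y$. Bernstein's inequality bounds this derivative by $s^2\|g\|_\infty$, and Markov's inequality gives the same bound for $g'$.

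So $\mathcal B-I$ has norm at most $1/2$ when $m\ge4$. When $m<4$ we have $s=1$ and $\mathcal B=I$. In either case there is a $g$ with $\|g\|_\infty\le2$ and $\mathcal Bg(x)=\cos(s\arccos x)$. The rule $1/2-g(\bar v)/4$ gives
$$e=\tfrac12\big(1-\tfrac12\cos sX\big).$$

Let $j=\lfloor K/s\rfloor+1$ and $\chi=\cos(jsX)$. Each probability $\mathrm P(\boldsymbol W=\boldsymbol w\mid X)$ is a trigonometric polynomial of degree at most $K<js$. Thus $\mathrm E[\chi\mid\boldsymbol W]=0$. By (4) and (5),
$$\omega_\tau\ge\tfrac12\,4^{-j}\ge\tfrac18\exp(-6K/\sqrt m).$$
This proves the lower bound when $r>m/2$, because then $K/\sqrt m<3t$. It also proves it when $m$ is at most any fixed constant, because $K/\sqrt m=t+\sqrt m$.

*Step 3: near the threshold.* Let $r\le m/2$ and $m\ge2d_0+8$, where $d_0$ is an absolute constant chosen below. Let $d$ be the smallest multiple of 4 that is at least $\max(t^2,d_0)$. Then $4\le d\le m$. Use the secret sharing items with $d$ independent fair coins, and let $\chi=\prod_lb_l$. Some coin is always unopened, so $\mathrm E[\chi\mid\boldsymbol W]=0$.

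Put $\lambda=m/d\ge1$. Since $d\ge t^2$, we have $k\le\lambda+\sqrt\lambda+1$. Moreover,
$$\inf_{4\le d\le m}\mathrm P\{\mathrm{Bin}(m,1/d)\ge\lambda+\sqrt\lambda+1\}>0.$$
To see this, note that any sequence of pairs $(m,d)$ has a subsequence of one of three kinds. If $\lambda\to\infty$, use the normal limit. If $\lambda$ converges and $d\to\infty$, use the Poisson limit. If $(m,d)$ is constant, use $\lambda+\sqrt\lambda+1\le3\lambda\le m$.

Hence the decision maker's $m$ items open each coin with probability at least $4\alpha$, for an absolute constant $\alpha\in(0,1/4]$. Let $O$ be the set of coins they open. Since $\mathrm E|O|\ge4\alpha d$,
$$\kappa:=\mathrm P(|O|\ge2\alpha d)\ge2\alpha.$$

Let $j_0=\lceil2\sqrt d/\alpha\rceil$ and $\phi=\pi/(2j_0)\le\alpha/\sqrt d$. For a set $D$ of coins, define
$$R_D=\operatorname{Re}\prod_{l=1}^d\big(\cos\phi+\mathrm i\,\alpha^{-1}1\{l\in D\}\,b_l\sin\phi\big).$$
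This depends only on the coins in $D$, and $|R_D|\le(1+1/d)^{d/2}<2$. If $D$ includes each coin independently with probability $\alpha$, the mean of $R_D$ given the coins is $\cos\phi S$, where $S=\sum_lb_l$.

The rule is as follows. Draw $n'\sim\mathrm{Bin}(d,\alpha)$. If $n'\le2\alpha d\le|O|$, choose $D$ uniformly among the subsets of $O$ of size $n'$, and expose with probability $1/2-\alpha R_D/(2\kappa)\in[0,1]$. Otherwise expose with probability $1/2$.

Given $n'$ and the event that $D$ is chosen, $D$ is uniform among all sets of $n'$ coins, by permutation invariance. Hoeffding's inequality gives $\mathrm P(n'>2\alpha d)\le\exp(-2\alpha^2d)$. It follows that $1/4\le e\le3/4$ and
$$|e-e_0|\le\tfrac14\exp(-2\alpha^2d),\qquad e_0=\tfrac12(1-\alpha\cos\phi S).$$

Since 4 divides $d$, we have $\mathrm E[\chi\cos(j\phi S)]=\sin^d(j\phi)\ge0$ for every $j$, with value 1 at $j=j_0$. By (5), $\mathrm E[\chi/e_0]\ge4(\alpha/2)^{j_0}$. Also $|1/e-1/e_0|\le16|e-e_0|$. Therefore (4) gives
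$$\omega_\tau\ge(\alpha/2)^{j_0}-\exp(-2\alpha^2d).$$
As $j_0=O(\sqrt d)$, we can choose $d_0$ so that the second term is at most half the first for all $d\ge d_0$. Finally, $\sqrt d\le t+\sqrt{d_0+4}$, so $\omega_\tau\ge c\exp(-Ct)$.

In both constructions the two models differ only in $\mu_1$, which proves the last sentence of the theorem. $\square$

### Proof of Theorem 2

*Upper bound.* For a rule $q$, let $\nu_1$ and $\nu_0$ be the means of $Y$ under the weights $A\{1-M_1(q)\}$ and $(1-A)M_1(q)$. Set a mean to $1/2$ if its weight vanishes almost surely. Put $\theta(q)=\nu_1-\nu_0$. By definition,
$$\mathrm E[e(1-e_q)(\mu_1-\nu_1)]=\mathrm E[(1-e)e_q(\mu_0-\nu_0)]=0.$$
Replacing $e_q$ by $e$ changes these two expectations by at most $\mathrm E[e|e-e_q|]$ and $\mathrm E[(1-e)|e-e_q|]$, respectively. Hence
$$|\theta(q)-\theta|\le\frac{\mathrm E|e-e_q|}{\mathrm E[e(1-e)]}\le\frac4{3\eta}\|e-e_q\|.\tag{6}$$
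Label two observationally equivalent models as in the proof of Theorem 1. In the second, $\theta(q')=\theta'$. In the first, (3) and (6) give $|\theta(q')-\theta|\le(2/\eta)\beta(m,r)^{1/4}$.

*Lower bound, step 1: two descriptions of one table.* Write $\tilde A=2A-1$ and $\tilde Y=2Y-1$. Let $|u|\le1$ and $0<\gamma\le1/4$. Consider two distributions of $(\tilde A,\tilde Y)$.

(I) An equal mixture of two components, each with $\tilde A$ and $\tilde Y$ independent. Their means are $(2\gamma u,\operatorname{sign}u)$ in the *active* component and $(0,0)$ in the *inactive* one.

(II) $\mathrm E\tilde A=\gamma u$ and
$$\mathrm E[\tilde Y\mid\tilde A]=\tfrac12\operatorname{sign}u+\Delta(u)(\tilde A-\gamma u),\qquad \Delta(u)=\frac{\gamma|u|}{2(1-\gamma^2u^2)}.$$

The conditional mean in (II) has absolute value at most $2/3$, so it is valid. In both distributions,
$$(\mathrm E\tilde A,\ \mathrm E\tilde Y,\ \mathrm E\tilde A\tilde Y)=(\gamma u,\ \tfrac12\operatorname{sign}u,\ \gamma|u|).$$
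They are therefore equal. The effect of $A$ on $Y$ is zero within each component of (I), and is $\Delta(u)$ in (II).

*Step 2: hiding the component.* We may assume $K<2m$, so that $0<p\le1/2$. Use the secret sharing items with $d=2$. The probability $p'$ that $m$ items open a given coin lies in $[p/2,p]$.

Take $N=\lceil1/(2p')\rceil\le3/(2p)$ copies of this construction, with independent polynomials, labels and points. There are now $N$ pairs of coins, and an item consists of one item from each copy. The analyst opens at most one coin of each pair. The decision maker opens some coin with probability $\kappa=1-(1-2p')^N\ge1/2$.

Let $R$ be the value of a uniformly chosen opened coin, with $R=0$ if none is opened. By symmetry, $\mathrm E[R\mid X]=\kappa\bar b$, where $\bar b$ is the average of all $2N$ coins.

Let $s_1,\dots,s_N$ be independent fair signs with average $u$, and take $\gamma=1/4$.

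- In Model II, pair $l$ is $(s_l,s_l)$. The rule is $(1+\gamma R/\kappa)/2$, and the outcome follows (II).
- In Model I, a person is active or inactive with equal probability. Pair $l$ is $(s_l,s_l)$ for an active person and $(s_l,-s_l)$ for an inactive person. The rule is $(1+2\gamma R/\kappa)/2$, and the outcome follows the corresponding component of (I).

Both models satisfy Assumptions 1–3. By step 1, the observed distribution in Model II is an equal mixture of two parts. One is the active part of Model I. In the other, $(A,Y)$ is uniform and independent of items generated from the pairs $(s_l,s_l)$.

The inactive part of Model I is the same, except that its pairs are $(s_l,-s_l)$. At most one coin per pair is opened, and the opened coins are independent fair signs in both cases. So the two observed distributions are equal.

In Model I, $\theta=0$. In Model II, $e(1-e)=(1-\gamma^2u^2)/4$, and so
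$$\theta\ge\frac\gamma2\,\mathrm E|u|\ge\frac18\,\frac{(\mathrm Eu^2)^{3/2}}{(\mathrm Eu^4)^{1/2}}\ge\frac1{8\sqrt{3N}}\ge\frac{\sqrt p}{17}.$$

*Consequences.* Both bounds vanish exactly when $K\ge2m$, which gives part 1. In the range of part 2, Stirling's formula gives $\log p\sim-t^2/2$ and $\log\beta(m,r)\sim-t^2$. $\square$

### Proof of Theorem 3

(1) Choose $J\ge2$ with $\exp(-\eta J)\le\varepsilon/2$. Let $\gamma>0$ be small, and put $a=\min\{1/2,\delta/(2J)\}$.

The sequences $(\rho^k)_{k\ge0}$ with $1-a<\rho<1$ span a dense subspace of $\ell^2$. Indeed, a sequence orthogonal to all of them defines a power series that vanishes on an interval inside the unit disc. So there are finitely many such $\rho_v$, and real $w_v$, with
$$\sum_{k\ge0}\Big(\sum_vw_v\rho_v^k-1\{k=0\}\Big)^2\le\gamma^2.$$
They depend only on $a$ and $\gamma$. Let $\Lambda=\sum_v|w_v|$. For $2\le j\le J$, replace $M_j(f)$ by
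$$\tilde M_j(f)=\sum_vw_v\sum_{i\le\min(r,N)}\binom Ni(1-\rho_v)^i\rho_v^{N-i}G_i,\qquad N=(j-1)m.$$

This statistic is bounded by $\Lambda$. Each binomial distribution here has mean at most $Jma\le r/2$, so its omitted mass is at most $\exp(-r/6)$ by Chernoff's bound. By equation (1), the bias of $\tilde M_j$ is at most $\gamma+\Lambda\exp(-r/6)$. This is at most $2\gamma$ for large $C_0$, because $r\ge\delta K/(1+\delta)$. The proof of the Proposition now applies, with $2\gamma$ in place of both $\beta(m,r)^{1/2}$ and $\exp\{-t^2/(4J)\}$.

Let $\hat q$ minimize the sample mean of the modified loss over $\mathcal Q$, and let $\hat\tau$ be the sample version of $\tau_J(\hat q)$. Let $\Gamma$ be the largest absolute sampling error among the $2|\mathcal Q|$ sample means for the losses and contrasts. All summands are bounded by $J\Lambda+2$. Hoeffding's inequality gives
$$\mathrm E\Gamma\le(J\Lambda+2)\sqrt{2\log(4|\mathcal Q|)/n}\le\gamma$$
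for large $C_0$. Both parts of the Proposition and Jensen's inequality then give
$$\mathrm E|\hat\tau-\tau|\le\gamma+\varepsilon/2+2J\gamma+J(C_0^{-2}+6\gamma)^{1/2}.$$
Choosing first $\gamma$ and then $C_0$ makes this at most $\varepsilon$.

(2) For $K\ge2m$, $M_2(q)$ is the product of $q$ over two disjoint blocks, so $|L(q)|\le2$. Let $\Gamma$ now be the $\ell^1$ distance between the empirical and true observed distributions. They have a fixed finite support, so $\mathrm E\Gamma=O(n^{-1/2})$ uniformly over models.

Let $\hat q$ minimize the sample loss over all rules, and let $\hat\theta$ be the sample version of $\theta(\hat q)$. Part 1 of the Proposition gives $\|e_{\hat q}-e\|\le2\Gamma^{1/2}$. If $\Gamma\le\eta^2/64$, the two weights defining $\theta(\hat q)$ have population means at least $\eta/2$. Each sample weighted mean is then within $2\Gamma/\eta$ of its population value. If $\Gamma>\eta^2/64$, use $|\hat\theta-\theta|\le2$. Together with (6), this gives $|\hat\theta-\theta|\le C\Gamma^{1/2}/\eta$, and hence the upper bound.

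For the lower bound, let $u$ be a fair sign. Let the items be signs with mean $hX$, where $0<h\le1$, and use (I) and (II) from the preceding proof with $\gamma=h/4$.

- In Model II, $X=u$ and the rule is $(1+v_1/4)/2$.
- In Model I, $X=u$ for active people and $X=0$ for inactive people. The rule is $(1+v_1/2)/2$.

The values of $\theta$ differ by at least $h/8$. The equality of (I) and (II), together with $\mathrm Eu=0$, shows that $\mathrm E[X^i1\{A=a,Y=y\}]$ agrees between the models for $i=0,1$. Also,
$$\mathrm P(\boldsymbol W=\boldsymbol w\mid X)=2^{-K}\Big\{1+hX\sum_kw_k+O(h^2)\Big\}.$$
So the observed cell probabilities differ by $O(h^2)$. Each is at least $2^{-K-3}$ in Model I, and the chi-square divergence is therefore $O(h^4)$. Taking $h$ to be a small multiple of $n^{-1/4}$ and applying Le Cam's two-point bound completes the proof. $\square$

### Proof of the Corollary

Since $\beta(m,r)=0$, part 1 of the Proposition with $q'=q^*$ gives $e_q=e$ almost surely. Given $(Z,X,Y^{(0)},Y^{(1)})$, the variables $A,A_1,\dots,A_J$ are thus independent Bernoulli$(e)$. Given also their sum $H$, each equals one with probability $H/(J+1)$. They are all equal with conditional probability $e^{J+1}+(1-e)^{J+1}\le2(1-\eta)^{J+1}$. $\square$
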